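\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
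\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\sg}{{\mathfrak s}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\one}{{\bf 1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Banach space representations and polynomial growth]{Transference for Banach space representations of groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach space representation; polynomial growth; CCR property; transference}
\subjclass[2020]{Primary 22D12; Secondary 22E25, 43A20, 47A15}

\begin{abstract}
Let $G$ be a CCR group of polynomial growth. We prove that in every polynomially bounded irreducible representation of $G$ on a Banach space the group algebra acts by compact operators, and that it is dense in the compact operators exactly when the dual space is separable. This strengthens a theorem of Belti\c t\u a, Belti\c t\u a, and Gal\'e on uniformly bounded representations of nilpotent Lie groups on reflexive spaces. We also show that no superpolynomial bound on the representation suffices, even on Hilbert space, and that their theorem holds for no almost connected groups other than the CCR groups of polynomial growth.
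\end{abstract}

\maketitle

\section{Introduction}

A transitive norm-closed operator algebra on a reflexive Banach space contains all finite-rank operators as soon as it contains one nonzero compact operator. On other Banach spaces this can fail \cite[\S7.4]{RR00}. The algebra generated by an irreducible group representation therefore raises two separate questions: whether it consists of compact operators, and which compact operators it contains.

Belti\c t\u a, Belti\c t\u a, and Gal\'e studied these questions for a uniformly bounded irreducible representation $\pi$ of a simply connected nilpotent Lie group $G$ on a Banach space $\Zc$. By their main theorem \cite[Th.~2.10]{BBG18}, Schwartz functions act by nuclear operators, and if $\Zc$ is reflexive then $\pi$ has the CCR property, that is, $\pi(L^1(G))$ and the finite-rank operators have the same closure. They also gave counterexamples on $L^1$-spaces, and noted that the theorem holds for no other exponential solvable group. We are not aware of a later strengthening of it.

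Our main result (Theorem~\ref{main}) answers both questions for all groups of polynomial growth, all Banach spaces, and all irreducible representations $\pi$ whose norms grow polynomially. We attach to $\pi$ a unitary irreducible representation $\pi_0$ and prove that
$$
\pi\text{ has the CCR property}\iff \pi_0\text{ has the CCR property and }\Zc^*\text{ is separable}.
$$
Whenever $\pi_0$ has the CCR property, we also identify the closed algebra generated by $\pi$, with no assumption on $\Zc$. For nilpotent Lie groups this replaces reflexivity by a necessary and sufficient condition (Corollary~\ref{nilp}).

The two growth hypotheses are sharp in the following sense. Any bound that grows faster than all polynomials admits a counterexample on Hilbert space, for every nontrivial simply connected nilpotent Lie group (Theorem~\ref{slow}). Moreover, an almost connected group satisfies the CCR conclusion of \cite[Th.~2.10]{BBG18} if and only if it is a CCR group of polynomial growth (Theorem~\ref{class}).

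The proof in \cite{BBG18} transfers information along spaces of smooth vectors, using Ludwig's theorem \cite{Lu90}. See also \cite{dC89} for tempered representations of nilpotent groups and \cite{LM01} for exponential groups. We transfer only the kernel of the representation, so no Lie structure is needed. The main tool is Dixmier's functional calculus \cite{Di60}, in a weighted form close to \cite{Hu84} and \cite{Fl24}. Its use in ideal theory follows \cite{BLSV78} and Ludwig's work on minimal and primary ideals \cite{Lu80,Lu83}. Finite-rank elements were used to compare Banach and unitary representations by Barnes \cite{Ba80}. The counterexamples adapt the recent Hilbert space operator without invariant subspaces \cite{Cl26} and an idea of Soergel \cite{So88}. We reprove what we need from these two sources.

\subsection*{Notation}
Groups are locally compact and second countable. Representations are strongly continuous and act on nonzero complex Banach spaces, and irreducible means topologically irreducible. Products in group algebras are convolutions. The letter $c$ denotes varying constants.

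For a Banach space $\Zc$ and a closed subspace $\Theta\subseteq\Zc^*$, let $\Kc_\Theta(\Zc)$ be the closed span of the operators $\xi(\cdot)z$ with $\xi\in\Theta$, $z\in\Zc$. Put $\Kc(\Zc):=\Kc_{\Zc^*}(\Zc)$. The approximation numbers of $T\in\Bc(\Zc)$ are $a_n(T):=\inf\{\norm{T-F}\mid \rank F<n\}$.

For a representation $\pi\colon G\to\Bc(\Zc)$, let $\Ac_\pi$ be the norm closure of $\pi(\Cc_c(G))$. It is a separable algebra with the same closed invariant subspaces as $\pi(G)$. In particular $\Zc$ is separable if $\pi$ is irreducible. We put
$$
\Zc^\odot:=\{\xi\in\Zc^*\mid g\mapsto\xi\circ\pi(g)\text{ is norm continuous}\}.
$$
Finally, $(e_n)$ is a sequence of nonnegative self-adjoint functions in $\Cc_c(G)$, of integral one, whose supports shrink to $\one\in G$.

\section{CCR property on Banach spaces with separable dual}\label{positive}

A representation $\pi\colon G\to\Bc(\Zc)$ has the \emph{CCR property} if $\Ac_\pi=\Kc(\Zc)$. When $\pi$ is uniformly bounded, $\Ac_\pi$ is the closure of $\pi(L^1(G))$, so this agrees with \cite{BBG18}. The group $G$ is \emph{CCR} if all its unitary irreducible representations have this property.

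\begin{definition}
The group $G$ has \emph{polynomial growth} if there is an integer $d\ge0$ such that the Haar measure of $C^n$ is $O(n^d)$ for every compact set $C\subseteq G$. The representation $\pi$ is \emph{polynomially bounded} if there is an integer $s\ge0$ such that $\sup_{g\in C^n}\norm{\pi(g)}=O(n^s)$ for every compact set $C\subseteq G$.
\end{definition}

For compactly generated groups it suffices to test one generating compact neighborhood of $\one$. Throughout this section $G$ has polynomial growth, hence is unimodular, and $\pi\colon G\to\Bc(\Zc)$ is polynomially bounded. We set $N:=s+d+3$.

Let $C$ be a compact symmetric neighborhood of $\one$, and $G_C$ the open subgroup it generates. On $G_C$ define $w(g):=1+\min\{n\ge0\mid g\in C^n\}$, and put
$$
\Rc_C:=\{f\in L^2(G_C)\mid \norm{w^kf}_2<\infty\text{ for all }k\ge0\}.
$$
The weight $w$ is symmetric and submultiplicative, and $w^{-d-1}\in L^2(G_C)$. Hence
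\begin{equation}\label{basic}
\norm{w^kf}_1\le c\norm{w^{k+d+1}f}_2,\qquad \norm{w^k(f*u)}_2\le\norm{w^kf}_1\norm{w^ku}_2 .
\end{equation}
So $\Rc_C$ is a Fr\'echet $*$-algebra in which $\Cc_c(G_C)$ is dense. The directed union $\Rc:=\bigcup_C\Rc_C$ is a $*$-algebra with $\Cc_c(G)\subseteq\Rc\subseteq L^1(G)\subseteq C^*(G)$.

Since $\norm{\pi(f)}\le c\norm{w^sf}_1$ on $\Rc_C$, we obtain a representation of $\Rc$ whose image is dense in $\Ac_\pi$. The sequence $\pi(e_n)$ is bounded and tends strongly to the identity, and $\pi(f)\pi(e_n)\to\pi(f)$ in norm for every $f\in\Rc$.

Below, $\varphi(f)$ refers to the continuous functional calculus of $C^*(G)$. Fix a function $\chi\in\Cc_c^\infty(\RR)$ equal to $1$ on $[-1,1]$, and put
$$
\psi_\varepsilon(x):=x^N(1-\chi(x/\varepsilon))\qquad(0<\varepsilon\le1).
$$

\begin{lemma}\label{calculus}
Let $f=f^*\in\Rc$.
\begin{enumerate}[{\rm(i)}]
\item If $\varphi\in\Cc^\infty(\RR)$ and $\varphi(0)=0$, then $\varphi(f)\in\Rc$.
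\item One has $\norm{\pi(f)^N-\pi(\psi_\varepsilon(f))}\le c\,\varepsilon$, with $c$ independent of $\varepsilon$.
\item For every closed ideal $\Jc$ of $C^*(G)$, the set $\Jc\cap\Rc$ is dense in $\Jc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C$ with $f\in\Rc_C$. By \eqref{basic}, the series $u_t:=\sum_{n\ge1}(\ie t)^nf^n/n!$ defines a smooth curve in $\Rc_C$, with $u_0=0$ and $\dot u_t=\ie f*u_t+\ie f$. We claim that
\begin{equation}\label{growth}
\norm{w^ku_t}_2\le c_k(1+|t|)^{k+1}\qquad(t\in\RR,\ k\ge0).
\end{equation}
Indeed, $v_t:=w^ku_t$ satisfies $\dot v_t=\ie f*v_t+r_t$, where
$$
r_t=\ie w^kf+\ie\big(w^k(f*u_t)-f*(w^ku_t)\big).
$$
The bracket vanishes for $k=0$. For $k\ge1$ one has
$$
|w(x)^k-w(y^{-1}x)^k|\le k\,w(y)^kw(y^{-1}x)^{k-1},
$$
so the $L^2$-norm of the bracket is at most $k\norm{w^kf}_1\norm{w^{k-1}u_t}_2$. Convolution by $f$ is self-adjoint on $L^2(G_C)$, so Duhamel's formula gives $\norm{v_t}_2\le|\int_0^t\norm{r_\tau}_2\,\de\tau|$. Now \eqref{growth} follows by induction on $k$.

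(i) We may assume that $\varphi$ has compact support. Write $\varphi(x)=\int\widehat\varphi(t)\ee^{\ie tx}\de t$. Then $\int\widehat\varphi=0$, so $\varphi(f)=\int\widehat\varphi(t)u_t\,\de t$. By \eqref{growth} this integral converges in $\Rc_C$.

(ii) By \eqref{basic} and \eqref{growth} with $k=s+d+1$, we have $\norm{\pi(u_t)}\le c(1+|t|)^{N-1}$. The function $\varphi_\varepsilon(x):=x^N\chi(x/\varepsilon)$ satisfies $\widehat\varphi_\varepsilon(t)=\varepsilon^{N+1}\widehat\varphi_1(\varepsilon t)$. Therefore
$$
\norm{\pi(f)^N-\pi(\psi_\varepsilon(f))}=\norm{\pi(\varphi_\varepsilon(f))}
\le c\,\varepsilon^N\!\int|\widehat\varphi_1(t)|(1+|t|/\varepsilon)^{N-1}\de t\le c\,\varepsilon .
$$

(iii) Let $a=a^*\in\Jc$ and $\delta>0$. Choose $h=h^*\in\Cc_c(G)$ with $\norm{a-h}<\delta$ in $C^*(G)$. Choose a smooth $\varphi$ that vanishes on $[-\delta,\delta]$ and satisfies $|\varphi(x)-x|\le2\delta$. The image of $h$ in $C^*(G)/\Jc$ has norm less than $\delta$. Hence $\varphi(h)\in\Jc\cap\Rc$, and $\norm{a-\varphi(h)}\le3\delta$.
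\end{proof}

\begin{lemma}\label{NH}
Let $\Dc\subseteq\Rc$ be a $*$-subalgebra, and let $\Ic$ be a two-sided ideal of $\Bc(\Zc)$, not necessarily closed. If $\pi(f)^N\in\Ic$ for all $f=f^*\in\Dc$, then $\pi$ maps every product of $2^N-1$ elements of $\Dc$ into $\Ic$.
\end{lemma}

\begin{proof}
For self-adjoint $a,b\in\Dc$, the polynomial $z\mapsto\pi(a+zb)^N$ vanishes modulo $\Ic$ for real $z$, hence also for $z=\ie$. So the image of $\Dc$ in $\Bc(\Zc)/\Ic$ satisfies the identity $x^N=0$. By the Nagata--Higman theorem \cite{Hi56}, all products of length $2^N-1$ vanish in a complex associative algebra with this identity.
\end{proof}

\begin{theorem}\label{kernel}
If $\pi$ is irreducible, then there is a unitary irreducible representation $\pi_0$ of $G$ such that
$$
(\forall f\in\Rc)\qquad \pi(f)=0\iff\pi_0(f)=0 .
$$
The kernel of $\pi_0$ in $C^*(G)$ is uniquely determined by $\pi$.
\end{theorem}

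\begin{proof}
Let $\Nc:=\{f\in\Rc\mid\pi(f)=0\}$, and let $\Jc$ be its closure in $C^*(G)$. Then $\Jc$ is a closed two-sided ideal, so it is self-adjoint.

If an ideal $\Ic_2$ of $\Rc$ is not contained in $\Nc$, then $\pi(\Ic_2)\Zc$ spans a dense subspace of $\Zc$, by irreducibility. Hence, for two-sided ideals of $\Rc$,
\begin{equation}\label{prime}
\Ic_1\Ic_2\subseteq\Nc\implies\Ic_1\subseteq\Nc\ \text{ or }\ \Ic_2\subseteq\Nc .
\end{equation}

Next we note that if $a\in\CC1+\Rc$ has scalar part $1$ and is invertible in the unitization of $C^*(G)$, then $a^{-1}\in\CC1+\Rc$. In fact $aa^*=1+b$, where $b=b^*\in\Rc$ has spectrum in $(-1,\infty)$. Take $\theta\in\Cc^\infty(\RR)$ equal to $(1+x)^{-1}-1$ at $0$ and on that spectrum. Then $a^{-1}=a^*(1+\theta(b))$, and Lemma~\ref{calculus}(i) applies.

We now prove that $\Jc\cap\Rc=\Nc$. Let $f=f^*\in\Jc\cap\Rc$ and $0<\varepsilon\le1$. Choose a smooth $\varphi$ with $\varphi(0)=0$ and $\varphi\psi_\varepsilon=\psi_\varepsilon$. Since $\varphi(f)\in\Jc$, there is $h\in\Nc$ with $\norm{\varphi(f)-h}<1$ in $C^*(G)$. Then $a:=1-\varphi(f)+h$ is invertible and $\psi_\varepsilon(f)a=\psi_\varepsilon(f)h$. Consequently
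$$
\psi_\varepsilon(f)=\psi_\varepsilon(f)\,h\,a^{-1}\in\Nc .
$$
Letting $\varepsilon\to0$ in Lemma~\ref{calculus}(ii) gives $\pi(f)^N=0$. By Lemma~\ref{NH} with $\Ic=\{0\}$, a power of the ideal $\Jc\cap\Rc$ lies in $\Nc$. So $\Jc\cap\Rc=\Nc$ by \eqref{prime}. In particular $\Jc\neq C^*(G)$.

Suppose that closed ideals $\Jc_1,\Jc_2$ of $C^*(G)$ satisfy $\Jc_1\Jc_2\subseteq\Jc$. By \eqref{prime}, one of the ideals $\Jc_i\cap\Rc$ lies in $\Nc$, and then $\Jc_i\subseteq\Jc$ by Lemma~\ref{calculus}(iii). Thus $\Jc$ is prime. A closed prime ideal of a separable $C^*$-algebra is primitive \cite[Prop.~4.3.6]{Pe79}, so $\Jc$ is the kernel of a unitary irreducible representation $\pi_0$. Uniqueness follows from Lemma~\ref{calculus}(iii).
\end{proof}

\begin{lemma}\label{ranks}
In the setting of Theorem~\ref{kernel}, let $f\in\Rc$. If one of the operators $\pi(f)$ and $\pi_0(f)$ has finite rank $r$, then the other has rank at most $r^2$.
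\end{lemma}

\begin{proof}
Denote the two representations by $\sigma$ and $\sigma'$, with $\rank\sigma(f)=r$. The space $\sigma(f\Rc f)$ has dimension at most $r^2$. Since the kernels agree, so does $\sigma'(f\Rc f)$. If $\sigma'(f)z\ne0$, then $\sigma'(\Rc)\sigma'(f)z$ is dense in the representation space. Hence $\sigma'(f\Rc f)z$ is dense in the range of $\sigma'(f)$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a group of polynomial growth, $\pi\colon G\to\Bc(\Zc)$ a polynomially bounded irreducible representation, and $\pi_0$ as in Theorem~\ref{kernel}.
\begin{enumerate}[{\rm(i)}]
\item The algebra $\Ac_\pi$ consists of compact operators if and only if $\pi_0$ has the CCR property. In that case $\Zc$ has the bounded approximation property, $\Zc^\odot$ is separable, and
$$\Ac_\pi=\Kc_{\Zc^\odot}(\Zc).$$
\item The representation $\pi$ has the CCR property if and only if $\pi_0$ has it and $\Zc^*$ is separable.
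\item Let $\Dc\subseteq\Rc$ be a $*$-subalgebra that is spanned by $\Dc*\Dc$, and assume that $\pi_0(\Dc)$ consists of trace-class operators. Then $a_n(\pi(f))=O(n^{-k})$ for all $f\in\Dc$ and $k\ge1$. In particular $\pi(f)$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assume that $\Ac_\pi$ consists of compact operators, and let $f=f^*\in\Rc$. Choose a smooth $\varphi$ with $\varphi(0)=0$ and $\varphi\psi_\varepsilon=\psi_\varepsilon$. The compact operator $\pi(\varphi(f))$ is the identity on the range of $\pi(\psi_\varepsilon(f))$, so this range is finite-dimensional. By Lemma~\ref{ranks}, $\psi_\varepsilon(\pi_0(f))$ has finite rank. Letting $\varepsilon\to0$, we see that $\pi_0(f)^N$ is compact, and hence so is the self-adjoint operator $\pi_0(f)$. An irreducible $C^*$-algebra of compact operators contains all of them, so $\pi_0$ has the CCR property.

Conversely, assume that $\pi_0$ has the CCR property. Let $\Fc$ be the closure of the set of finite-rank operators in $\pi(\Rc)$. It is an ideal of $\Ac_\pi$. For $f=f^*\in\Rc$ the operator $\psi_\varepsilon(\pi_0(f))$ has finite rank, so $\pi(f)^N\in\Fc$ by Lemmas \ref{ranks} and \ref{calculus}(ii). For any $h\in\Rc$ we then have $\pi(h)=\lim_n\pi(h)\pi(e_n)^N\in\Fc$. Thus
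\begin{equation}\label{AF}
\Ac_\pi=\Fc\subseteq\Kc(\Zc).
\end{equation}
The operators $\pi(e_n)\in\Kc(\Zc)$ show that $\Zc$ has the bounded approximation property.

To identify $\Ac_\pi$, take $f=f^*\in\Rc$ such that $\pi_0(f)$ is within $1/4$ of a rank-one orthogonal projection. Let $p:=\varphi(f)$, where $\varphi$ is smooth, $\varphi=0$ on $(-\infty,1/4]$, and $\varphi=1$ on $[3/4,\infty)$. Then $\pi_0(p)$ has rank one. By Lemma~\ref{ranks} and the equality of kernels, $\pi(p)=\xi_0(\cdot)z_0$ with $\xi_0\neq0$ and $z_0\ne0$.

Let $\Yc$ be the closure of $\{\xi_0\circ\pi(b)\mid b\in\Rc\}$. This is a separable subspace of $\Zc^\odot$, and it is invariant under the adjoints of the operators in $\Ac_\pi$. Since
$$
\pi(a)\pi(p)\pi(b)=(\xi_0\circ\pi(b))(\cdot)\,\pi(a)z_0
$$
and $\pi(\Rc)z_0$ is dense in $\Zc$, we obtain $\Kc_\Yc(\Zc)\subseteq\Ac_\pi$.

By irreducibility, $\Yc$ separates the points of $\Zc$. So if $F\in\pi(\Rc)$ has finite rank, every functional on the range of $F$ is the restriction of an element of $\Yc$. It follows that $F^*\Zc^*=F^*\Yc\subseteq\Yc$, that is, $F\in\Kc_\Yc(\Zc)$. By \eqref{AF} we conclude that $\Ac_\pi=\Kc_\Yc(\Zc)$ and
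\begin{equation}\label{adjoint}
(\forall A\in\Ac_\pi)\qquad A^*\Zc^*\subseteq\Yc .
\end{equation}
Every $\xi\in\Zc^\odot$ is the norm limit of $\pi(e_n)^*\xi$, so $\Yc=\Zc^\odot$.

(ii) If $\pi$ has the CCR property, then so does $\pi_0$ by (i). Applying \eqref{adjoint} to all rank-one operators gives $\Zc^*=\Yc$, which is separable.

For the converse it suffices, by (i), to show that $\Zc^\odot=\Zc^*$ when $\Zc^*$ is separable. This is known (see \cite{Me98}), and we recall the argument. Fix $\xi\in\Zc^*$, $\delta>0$, a dense sequence $(\eta_n)$ in $\Zc^*$, and a compact symmetric neighborhood $C$ of $\one$. The sets $\{g\in C\mid\norm{\xi\circ\pi(g)-\eta_n}\le\delta\}$ are closed and cover $C$. By Baire's theorem, one of them contains a nonempty open subset $V$ of $G$. For $g_0\in V$ and $g\in Vg_0^{-1}$ we have
$$
\norm{\xi\circ\pi(g)-\xi}\le\norm{\xi\circ\pi(gg_0)-\xi\circ\pi(g_0)}\,\norm{\pi(g_0^{-1})}\le2\delta\sup_{x\in C}\norm{\pi(x)} .
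$$
So $g\mapsto\xi\circ\pi(g)$ is norm continuous at $\one$, and therefore everywhere.

(iii) Approximation numbers satisfy
$$
a_{m+n-1}(S+T)\le a_m(S)+a_n(T),\qquad a_{m+n-1}(ST)\le a_m(S)a_n(T).
$$
Hence the operators $T$ with $a_n(T)=O(n^{-1/2})$ form an ideal $\Ic$ of $\Bc(\Zc)$.

Let $f=f^*\in\Dc$. As $\pi_0(f)$ is of trace class, $\psi_\varepsilon(\pi_0(f))$ has rank $O(\varepsilon^{-1})$. So $\pi(\psi_\varepsilon(f))$ has rank $O(\varepsilon^{-2})$ by Lemma~\ref{ranks}, and $\pi(f)^N\in\Ic$ by Lemma~\ref{calculus}(ii). The algebra $\Dc$ is spanned by its products of any prescribed length. Lemma~\ref{NH} therefore gives $\pi(\Dc)\subseteq\Ic$, and products of length $2k$ then give $a_n(\pi(f))=O(n^{-k})$ for all $f\in\Dc$.

Taking $k=2$, we can write $\pi(f)=\sum_jF_j$ with $\rank F_j=O(2^j)$ and $\norm{F_j}=O(4^{-j})$. The nuclear norm of $F_j$ is at most $\norm{F_j}\rank F_j$, so $\pi(f)$ is nuclear.
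\end{proof}

The following special case contains \cite[Th.~2.10]{BBG18}, because a separable reflexive space has separable dual.

\begin{corollary}\label{nilp}
Let $\pi\colon G\to\Bc(\Zc)$ be a polynomially bounded irreducible representation of a connected, simply connected, nilpotent Lie group. Then the Schwartz algebra $\Sc(G)$ acts by nuclear operators with rapidly decreasing approximation numbers. Its image is dense in $\Kc(\Zc)$ if and only if $\Zc^*$ is separable.
\end{corollary}

\begin{proof}
The group $G$ has polynomial growth. From $\exp X=(\exp(X/n))^n$ we get $w(\exp X)\le c(1+|X|)$, so $\Sc(G)\subseteq\Rc$. Clearly $\pi(\Sc(G))$ is dense in $\Ac_\pi$. Every unitary irreducible representation maps $\Sc(G)$ to trace-class operators \cite[Th.~4.2.1]{CG90}, hence has the CCR property.

By the Dixmier--Malliavin theorem \cite{DM78}, every smooth vector of a Fr\'echet space representation of $G$ is a finite sum of vectors smoothed by elements of $\Cc_c^\infty(G)$. Applied to left translations on $\Sc(G)$, this shows that $\Sc(G)*\Sc(G)$ spans $\Sc(G)$. Now use Theorem~\ref{main}.
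\end{proof}

\begin{example}
The Schr\"odinger representation of the Heisenberg group acts isometrically on $L^1(\RR)$, on $\Cc_0(\RR)$, and on the closure $M^0$ of $\Sc(\RR)$ in the modulation space $M^\infty(\RR)$. These actions are irreducible, since $\Sc(\RR)$ is dense in each space and the group algebra contains all rank-one operators with Schwartz kernel. The first two spaces have nonseparable duals, so the CCR property fails on them. The third is isomorphic to $c_0$ by means of a Wilson basis \cite[Ch.~12]{Gr01}. It is not reflexive, and the CCR property holds on it.
\end{example}

\section{CCR fails beyond polynomial bounds}\label{bounds}

To show that polynomial boundedness cannot be relaxed, we need an operator without invariant subspaces whose powers decay at a prescribed rate. A Hilbert space operator without invariant subspaces was constructed by Claude (Anthropic) \cite{Cl26}; we follow the accounts in \cite{CCFH26} and \cite{MG26}. Quasinilpotent examples appear in \cite{CCFH26} and, on $\ell^1$, in \cite{Re97}. Arbitrarily fast decay along a subsequence is obtained in \cite{QQ26}.

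We must control every power, so we give a full proof. The three properties in Lemma~\ref{step}, and the tower and averaging argument in Proposition~\ref{decay}, come from \cite{Cl26}. Our proof of the lemma is different: it extracts a root of a nilpotent operator, and the dimension of the resulting space does not depend on the accuracy.

For a nilpotent operator $A$ on a finite-dimensional Hilbert space $E$, let $\Uc(A)$ be the closed unit ball of $A\CC[A]$. Fix a compact set $\Pc(A)$ of polynomials of bounded degree, all vanishing at $0$, such that $\Uc(A)=\{p(A)\mid p\in\Pc(A)\}$. If $q:=\dim E\ge2$, let $L$ be a Hilbert space of dimension $q(q-1)$, and put
$$
E':=E\oplus E\oplus L,\qquad\norm{(v_-,v_+,l)}^2:=\tfrac12\norm{v_-}^2+\tfrac12\norm{v_+}^2+\norm{l}^2 .
$$

\begin{lemma}\label{step}
For every $\gamma>0$ there is a nilpotent operator $A'$ on $E'$ with the following properties.
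\begin{enumerate}[{\rm(i)}]
\item One has $\norm{A'-A\oplus A\oplus0}<\gamma$.
\item For all $U_-,U_+\in\Uc(A)$ there is $U\in\Uc(A')$ with $\norm{U-U_-\oplus U_+\oplus0}<\gamma$.
\item If $v=(v_-,v_+,l)$ and $v_-\ne0$, then $A'\CC[A']v\supseteq0\oplus E\oplus L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<\gamma$. We construct a nilpotent $A'$ satisfying (iii) and a polynomial $h$ with $h(0)=0$, such that
\begin{equation}\label{two}
\norm{A'-A\oplus A\oplus0}<\delta,\qquad\norm{h(A')-0\oplus A\oplus0}<\delta .
\end{equation}
This suffices when $\delta$ is small. Indeed, write $U_\pm=p_\pm(A)$ with $p_\pm\in\Pc(A)$. By compactness of $\Pc(A)$, for small $\delta$ the operator
$$
p_-(A'-h(A'))+p_+(h(A'))\in A'\CC[A']
$$
is within $\gamma/2$ of $U_-\oplus U_+\oplus0$, uniformly in $p_\pm$. Dividing it by $1+\gamma/2$ gives (ii).

The operator $(v_1,\dots,v_q)\mapsto(Av_q,v_1,\dots,v_{q-1})$ on $E^q$ has $q$-th power $A\oplus\dots\oplus A$. A nilpotent matrix is similar to matrices of arbitrarily small norm. Identifying the last $q-1$ summands with $L$ by a suitable linear isomorphism, we thus obtain a nilpotent operator $X$ on $E\oplus L$ with
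$$
X^q=A\oplus B,\qquad\norm B<\delta/2 .
$$
Choose $\eta>0$ with $\eta\norm X<\delta/2$, and put $A'_0:=A\oplus(\eta X+X^q)$. The power series $\eta x+x^q$ has an inverse under composition. Truncating it gives a polynomial $\theta$ with $\theta(0)=0$ and $\theta(\eta X+X^q)=X$. Let $h:=\theta^q$. Since $A^q=0$, we have
$$
h(A'_0)=0\oplus X^q=0\oplus A\oplus B .
$$
So $A'_0$ satisfies \eqref{two}.

Choose a basis $b_1,\dots,b_D$ of $E'$ in which $A'_0$ is strictly lower triangular, with $b_1,\dots,b_q$ spanning the first summand and the remaining vectors spanning $0\oplus E\oplus L$. Define $Rb_i:=b_{i+1}$ for $i<D$ and $Rb_D:=0$. For small $\tau>0$, the operator $A':=A'_0+\tau R$ still satisfies \eqref{two}, and it is strictly lower triangular with all subdiagonal entries nonzero. If the first nonzero coordinate of $v$ has index $i$, then $A'v,A'^2v,\dots$ span the same space as $b_{i+1},\dots,b_D$. When $v_-\neq0$ we have $i\le q$, which proves (iii).
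\end{proof}

\begin{proposition}\label{decay}
For every sequence $(\epsilon_j)_{j\ge1}$ of positive numbers there is an operator $T$ on a separable infinite-dimensional Hilbert space $\Hc$ that has no nontrivial closed invariant subspace and satisfies $\norm{T^j}\le\epsilon_j$ for all $j\ge1$.
\end{proposition}

\begin{proof}
We may assume $\epsilon_1\le1$. Start with $E_0:=\CC^2$ and $A_0:=0$, and set $E_{n+1}:=E_n'$. We obtain $A_{n+1}$ from $A_n$ by Lemma~\ref{step}, with an accuracy $\gamma_{n+1}$ chosen as follows.

Assume that $\norm{A_n^j}<\epsilon_j$ for all $j\ge1$. Choose $\kappa_n\ge1$ such that
$$
\norm{p(S)-p(S')}\le\kappa_n\norm{S-S'}
$$
for all $p\in\Pc(A_n)$ and all contractions $S,S'$ on a Hilbert space. For $v,v'\in E_n$ put
$$
m_n(v,v'):=\max\{|(Uv\mid v')|\mid U\in\Uc(A_n)\}.
$$
Put $\mu_0:=1$. For $n\ge1$, let $\mu_n$ be the minimum of $m_n$ on the compact set defined by $\norm v,\norm{v'}\le2$ and $\norm{v_-},\norm{v'_+}\ge1/2$. By Lemma~\ref{step}(iii), $\mu_n>0$. We require
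\begin{equation}\label{gamma}
\gamma_{n+1}\le2^{-n-3}\min\{\mu_i,\,1/\kappa_i\mid0\le i\le n\}.
\end{equation}
We also take $\gamma_{n+1}$ so small that $\norm{A_{n+1}^j}<\epsilon_j$ for all $j\geq 1$. This is possible by Lemma~\ref{step}(i): only the powers $j<\dim E_{n+1}$ can be nonzero, and this dimension does not depend on $\gamma_{n+1}$.

Embed $E_n$ isometrically into $E_{n+1}$ by $v\mapsto(v,v,0)$. Let $\Hc$ be the completion of $\bigcup_nE_n$, and $P_n$ the orthogonal projection onto $E_n$. An operator $U$ on $E_n$ is extended to $E_{n+1}$ by $U\oplus U\oplus0$. Iterating gives an operator $\widetilde U$ on $\Hc$, and $U\mapsto\widetilde U$ is an isometric homomorphism. The norm limit $T:=\lim\widetilde A_n$ exists and satisfies $\norm{T^j}\le\epsilon_j$. By \eqref{gamma},
\begin{equation}\label{close}
(\forall p\in\Pc(A_n))\qquad\norm{p(T)-p(\widetilde A_n)}\le2^{-n}.
\end{equation}

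Suppose that $T$ has a nontrivial closed invariant subspace. Then there are unit vectors $x,x'\in\Hc$ with $(p(T)x\mid x')=0$ for all polynomials $p$. From \eqref{close} we get
\begin{equation}\label{tozero}
m_n(P_nx,P_nx')\le2^{-n}+\norm{x-P_nx}+\norm{x'-P_nx'}\longrightarrow0 .
\end{equation}
Choose $k\ge1$ and unit vectors $a,a'\in E_{k-1}$ within $1/8$ of $x,x'$, respectively. We claim that for all $n\ge k$ and $v,v'\in E_n$,
\begin{equation}\label{lower}
m_n(v,v')\ge\mu_k\big(1-16\norm{v-a}^2-16\norm{v'-a'}^2\big)-\frac{\norm v^2+\norm{v'}^2}2\sum_{k<i\le n}\gamma_i .
\end{equation}
For $n=k$ the right side is nonpositive unless $\norm{v-a},\norm{v'-a'}<1/4$. In that case $\norm{v_--a},\norm{v'_+-a'}<1/2$, so $m_k(v,v')\ge\mu_k$.

For $v,v'\in E_{n+1}$, choose $U_\pm\in\Uc(A_n)$ with $(U_\pm v_\pm\mid v'_\pm)=m_n(v_\pm,v'_\pm)$. Lemma~\ref{step}(ii) gives
$$
m_{n+1}(v,v')\ge\tfrac12m_n(v_-,v'_-)+\tfrac12m_n(v_+,v'_+)-\gamma_{n+1}\norm v\norm{v'} .
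$$
Moreover $\frac12\norm{v_--y}^2+\frac12\norm{v_+-y}^2\le\norm{v-y}^2$ for every $y\in E_n$, and likewise for $v'$. Using this with $y=a$, $a'$, and $0$, we obtain \eqref{lower} by induction.

Now take $v=P_nx$ and $v'=P_nx'$ in \eqref{lower}. By \eqref{gamma}, we find $m_n(P_nx,P_nx')\ge\mu_k/2-\mu_k/4$ for all $n\ge k$. This contradicts \eqref{tozero}.
\end{proof}

We shall use Lomonosov's theorem \cite{Lo73}: an operator on an infinite-dimensional Banach space that commutes with a nonzero compact operator has a nontrivial closed invariant subspace.

\begin{theorem}\label{slow}
Let $\alpha\colon G\to\RR$ be a continuous surjective homomorphism. Let $\omega\colon[0,\infty)\to[1,\infty)$ satisfy $\lim_{t\to\infty}\omega(t)/t^j=\infty$ for every $j$. Then there is an irreducible representation $\pi$ of $G$ on a Hilbert space such that
$$
(\forall g\in G)\qquad\norm{\pi(g)}\le3\,\omega(|\alpha(g)|),
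$$
and $\Ac_\pi$ contains no nonzero compact operator.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{decay} with $\epsilon_j:=\inf_{t>0}\omega(t)/t^j>0$, and put $\pi(g):=\ee^{\alpha(g)T}$. The exponential series gives $\norm{\ee^{tT}}\le\ee\,\omega(|t|)$. A closed subspace invariant under all $\ee^{tT}$ is invariant under $T$, so $\pi$ is irreducible. Every element of $\Ac_\pi$ commutes with $T$, and Lomonosov's theorem applies.
\end{proof}

Every nontrivial simply connected nilpotent Lie group has such a homomorphism $\alpha$, and $|\alpha|=O(n)$ on $C^n$ for every compact set $C$. Thus no superpolynomial bound can replace the polynomial one in Corollary~\ref{nilp}.

\section{CCR fails beyond groups of polynomial growth}\label{groups}

Semisimple Lie groups are CCR, so the unitary theory does not exclude them. Soergel \cite{So88} used an operator without invariant subspaces to construct an irreducible non-admissible Banach space representation of ${\rm SL}(2,\RR)$, and Monod \cite{Mo26} did so for automorphism groups of trees. We need an isometric representation on a reflexive space, which we build from operator-valued spherical functions.

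\begin{lemma}\label{semisimple}
Let $\sg\ne\{0\}$ be a real semisimple Lie algebra without compact factors, and let $S$ be an open subgroup of $\Aut(\sg)$. Then $S$ has an isometric irreducible representation $\rho$ on a uniformly convex Banach space such that $\rho(L^1(S))$ contains no nonzero compact operator.
\end{lemma}

\begin{proof}
The identity component $S^0$ is the adjoint group of $\sg$. It has finite index in $S$, so $S$ is unimodular. Let $K$ be a maximal compact subgroup of $S^0$, with normalized Haar measure. The group $S$ acts on the compact manifold $M$ of minimal parabolic subalgebras of $\sg$, and $K$ acts transitively.

Let $\nu$ be the $K$-invariant probability measure on $M$, and let $J(g,m)>0$ be the Jacobian of $g$ at $m$ with respect to $\nu$. Then $J(xy,m)=J(x,ym)J(y,m)$, and $J(k,\cdot)=1$ for $k\in K$. The functions
$$
\phi_z(g):=\int_MJ(g,m)^z\,\de\nu(m)\qquad(z\in\CC)
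$$
are entire in $z$. The cocycle identity and the transitivity of $K$ give
\begin{equation}\label{spherical}
\phi_z(\one)=1,\qquad\int_K\phi_z(xky)\,\de k=\phi_z(x)\phi_z(y).
\end{equation}

Put $\Xi:=\phi_{1/2}$. Since $\phi_1=1$, we have $\Xi\le1$. On $S^0$ this is Harish-Chandra's function, which lies in $L^p(S^0)$ for every $p>2$ \cite[Ch.~VII]{Kn86}. Also $\Xi(xy)\le\max_mJ(x,m)^{1/2}\,\Xi(y)$, so $\Xi\in L^3(S)$. Jensen's inequality now gives
\begin{equation}\label{strip}
|\phi_z|\le\Xi^{2\operatorname{Re}z}\le\Xi^{1/2}\in L^6(S)\qquad(1/4<\operatorname{Re}z<1/2).
\end{equation}

As $S$ is not compact, $\phi_{1/2}\ne\phi_1$. So there is $f_0\in\Cc_c(S)$ for which the entire function $\beta(z):=\int f_0\phi_z$ is not constant. Choose $z_0$ in the strip \eqref{strip} with $\beta'(z_0)\ne0$, and let $\beta^{-1}$ denote the local inverse that maps $\beta(z_0)$ to $z_0$.

Let $T\in\Bc(\Hc)$ be given by Proposition~\ref{decay} with $\epsilon_j=1/j!$, so that $T$ is quasinilpotent. Then $Y:=\beta^{-1}(\beta(z_0)+T)$ has spectrum $\{z_0\}$. Integrating over a small circle around $z_0$, define
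$$
\Phi(g):=\frac1{2\pi\ie}\oint\phi_z(g)(z-Y)^{-1}\de z\in\Bc(\Hc).
$$
This function is norm continuous, its values commute with $T$, and $\norm{\Phi(g)}\le c\,\Xi(g)^{1/2}$. The holomorphic functional calculus and \eqref{spherical} yield
\begin{equation}\label{Phi}
\Phi(\one)=I,\qquad\int_K\Phi(xky)\,\de k=\Phi(x)\Phi(y),\qquad\int_Sf_0\Phi=\beta(z_0)+T .
\end{equation}

Let $\rho$ be the right regular representation on the uniformly convex space $L^6(S;\Hc)$. The map $\iota\colon\Hc\to L^6(S;\Hc)$, $\iota v:=\Phi(\cdot)v$, is bounded. It is bounded below because $\Phi$ is close to $I$ near $\one$. Let $\Zc$ be the closed span of $\rho(S)\iota\Hc$, and restrict $\rho$ to $\Zc$. For $P:=\int_K\rho(k)\de k$, formula \eqref{Phi} gives
\begin{equation}\label{corner}
P\rho(y)\iota v=\iota\Phi(y)v\qquad(y\in S,\ v\in\Hc).
\end{equation}
Hence $P\Zc\subseteq\iota\Hc$, and $F\mapsto\iota^{-1}P\rho(\cdot)F$ is a bounded map from $\Zc$ to the bounded continuous $\Hc$-valued functions on $S$. By \eqref{corner} it fixes every function $\rho(y)\iota v$. By density, it sends each $F\in\Zc$ to a function equal to $F$ almost everywhere. In particular,
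\begin{equation}\label{separate}
F\in\Zc\setminus\{0\}\implies P\rho(x)F\ne0\text{ for some }x\in S .
\end{equation}

Let $\Yc\ne\{0\}$ be a closed invariant subspace of $\Zc$. The closed subspace $\{v\in\Hc\mid\iota v\in\Yc\}$ is nonzero by \eqref{separate}. It is invariant under every $\Phi(y)$ by \eqref{corner}, hence under $T$ by \eqref{Phi}. So it equals $\Hc$, and $\Yc=\Zc$. Thus $\rho$ is irreducible.

Finally, suppose that $f\in L^1(S)$ and $\rho(f)$ is compact. For all $x,y\in S$, the operator
$$
\iota^{-1}P\rho(x)\rho(f)\rho(y)\iota=\int_Sf(g)\Phi(xgy)\,\de g
$$
is compact and commutes with $T$. It vanishes by Lomonosov's theorem. By \eqref{separate} and the definition of $\Zc$, it follows that $\rho(f)=0$.
\end{proof}

Recall that $G$ is \emph{almost connected} if $G/G^0$ is compact. A connected Lie group is of \emph{type R} if all eigenvalues of its adjoint representation have modulus one. We use two classical results.
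\begin{enumerate}[(a)]
\item A connected Lie group has polynomial growth if and only if it is of type R \cite{Gu73,Je73}.
\item If a connected Lie group is compact modulo its radical and all primitive ideals of its $C^*$-algebra are maximal, then it is of type R \cite{MR76}.
\end{enumerate}

\begin{theorem}\label{class}
For an almost connected group $G$, the following assertions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The group $G$ is CCR and has polynomial growth.
\item Every polynomially bounded irreducible representation of $G$ on a Banach space with separable dual has the CCR property.
\item Every uniformly bounded irreducible representation of $G$ on a reflexive Banach space has the CCR property.
\item Every isometric irreducible representation of $G$ on a uniformly convex Banach space maps $L^1(G)$ into the compact operators.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main}(ii) gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold because separable reflexive spaces have separable duals and uniformly convex spaces are reflexive.

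Assume (iv). Applied to Hilbert spaces, it shows that $G$ is CCR. By the Gleason--Yamabe theorem, $G$ has a compact normal subgroup whose quotient is a Lie group with finitely many components. Assertion (iv) passes to that quotient, and polynomial growth passes back to $G$. So we may assume that $G$ is such a Lie group.

Let $\sg$ be the sum of the noncompact simple factors of the Lie algebra of $G$ modulo its radical. The adjoint action maps $G$ onto an open subgroup of $\Aut(\sg)$. If $\sg\ne\{0\}$, the pullback of the representation in Lemma~\ref{semisimple} contradicts (iv). Hence $\sg=\{0\}$, and $G^0$ is compact modulo its radical.

Since $G^0$ is open, $C^*(G^0)$ is a $C^*$-subalgebra of the CCR algebra $C^*(G)$. It is therefore CCR, and its primitive ideals are maximal. By (b) and (a), $G^0$ has polynomial growth, and so does its finite extension $G$.
\end{proof}

\begin{remark}
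Among exponential solvable groups, assertion (i) holds only for the nilpotent ones \cite[Rem.~2.11]{BBG18}. Outside that class it holds for many more groups, such as the Euclidean motion groups and the oscillator group. Theorem~\ref{main} also applies to groups that are not almost connected or not of type I, including unipotent groups over $\mathbb Q_p$ and finitely generated nilpotent groups.
\end{remark}

\begin{thebibliography}{BLSV78}

\bibitem[Ba80]{Ba80} B.A. Barnes, The role of minimal idempotents in the representation theory of locally compact groups. \emph{Proc. Edinburgh Math. Soc.} 23 (1980).

\bibitem[BBG18]{BBG18} I. Belti\c t\u a, D. Belti\c t\u a, J.E. Gal\'e, Transference for Banach space representations of nilpotent Lie groups. Part 1. Irreducible representations. \emph{Proc. Amer. Math. Soc.} 146 (2018); arXiv:1511.08359.

\bibitem[BLSV78]{BLSV78} J. Boidol, H. Leptin, J. Sch\"urmann, D. Vahle, R\"aume primitiver Ideale von Gruppenalgebren. \emph{Math. Ann.} 236 (1978).

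\bibitem[CCFH26]{CCFH26} B. Chen, G. Cheng, X. Fang, S. Hou, A construction of Bergman invariant subspaces with infinite-dimensional gaps. arXiv:2612.05976.

\bibitem[Cl26]{Cl26} Claude (Anthropic), preprint on the invariant subspace problem for Hilbert space, December 2026. Cited through \cite{CCFH26} and \cite{MG26}.

\bibitem[dC89]{dC89} F. du Cloux, Repr\'esentations temp\'er\'ees des groupes de Lie nilpotents. \emph{J. Funct. Anal.} 85 (1989).

\bibitem[CG90]{CG90} L.J. Corwin, F.P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part I}. Cambridge Univ. Press, 1990.

\bibitem[Di60]{Di60} J. Dixmier, Op\'erateurs de rang fini dans les repr\'esentations unitaires. \emph{Publ. Math. IH\'ES} 6 (1960).

\bibitem[DM78]{DM78} J. Dixmier, P. Malliavin, Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables. \emph{Bull. Sci. Math.} 102 (1978).

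\bibitem[Fl24]{Fl24} F.I. Flores, Polynomial growth and functional calculus in algebras of integrable cross-sections. arXiv:2401.09730.

\bibitem[Gr01]{Gr01} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}. Birkh\"auser, 2001.

\bibitem[Gu73]{Gu73} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques. \emph{Bull. Soc. Math. France} 101 (1973).

\bibitem[Hi56]{Hi56} G. Higman, On a conjecture of Nagata. \emph{Proc. Cambridge Philos. Soc.} 52 (1956).

\bibitem[Hu84]{Hu84} A. Hulanicki, A functional calculus for Rockland operators on nilpotent Lie groups. \emph{Studia Math.} 78 (1984).

\bibitem[Je73]{Je73} J.W. Jenkins, Growth of connected locally compact groups. \emph{J. Funct. Anal.} 12 (1973).

\bibitem[Kn86]{Kn86} A.W. Knapp, \emph{Representation theory of semisimple groups}. Princeton Univ. Press, 1986.

\bibitem[Lo73]{Lo73} V.I. Lomonosov, Invariant subspaces for the family of operators which commute with a completely continuous operator. \emph{Funct. Anal. Appl.} 7 (1973).

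\bibitem[Lu80]{Lu80} J. Ludwig, Polynomial growth and ideals in group algebras. \emph{Manuscripta Math.} 30 (1980).

\bibitem[Lu83]{Lu83} J. Ludwig, On primary ideals in the group algebra of a nilpotent Lie group. \emph{Math. Ann.} 262 (1983).

\bibitem[Lu90]{Lu90} J. Ludwig, Topologically irreducible representations of the Schwartz-algebra of a nilpotent Lie group. \emph{Arch. Math.} 54 (1990).

\bibitem[LM01]{LM01} J. Ludwig, C. Molitor-Braun, Repr\'esentations irr\'eductibles born\'ees des groupes de Lie exponentiels. \emph{Canad. J. Math.} 53 (2001).

\bibitem[MG26]{MG26} D. Mathur, D. Gupta, Bounded linear operators without non-trivial closed invariant subspaces on $L^p(\mathbb N\times[0,1),\CC)$ for $1<p<\infty$. arXiv:2612.12033.

\bibitem[Me98]{Me98} M. Megrelishvili, Fragmentability and continuity of semigroup actions. \emph{Semigroup Forum} 57 (1998).

\bibitem[Mo26]{Mo26} N. Monod, Inadmissible representations of the tree automorphism group. arXiv:2603.16819.

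\bibitem[MR76]{MR76} C.C. Moore, J. Rosenberg, Groups with $T_1$ primitive ideal spaces. \emph{J. Funct. Anal.} 22 (1976), 204--224.

\bibitem[Pe79]{Pe79} G.K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}. Academic Press, 1979.

\bibitem[QQ26]{QQ26} \emph{Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces}. arXiv:2612.11974.

\bibitem[RR00]{RR00} H. Radjavi, P. Rosenthal, \emph{Simultaneous triangularization}. Springer, 2000.

\bibitem[Re97]{Re97} C.J. Read, Quasinilpotent operators and the invariant subspace problem. \emph{J. London Math. Soc.} 56 (1997).

\bibitem[So88]{So88} W. Soergel, An irreducible not admissible Banach representation of ${\rm SL}(2,\RR)$. \emph{Proc. Amer. Math. Soc.} 104 (1988), 1322--1324.

\end{thebibliography}

\end{document}
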